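# Exact comparison of spin supplementary conditions for circular orbits around wormholes and black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mathisson-Papapetrou-Dixon equations must be closed by a spin supplementary condition (SSC). The Tulczyjew-Dixon (TD), Mathisson-Pirani (MP) and Ohashi-Kyrian-Semerák (OKS) conditions have so far been compared by series expansions and numerical work in individual spacetimes. We compare their circular equatorial orbits in every stationary, axisymmetric, reflection-symmetric spacetime. For each SSC the orbits are the critical points of one explicit function, exactly in the spin, and the invariants $E-\Omega J$ obey a universal ordering. The MP and OKS values depart from the TD value at fourth and third order in the spin, by terms proportional to the square of the magnetic tidal field. This gives closed forms for the leading differences in the frequency of the innermost stable circular orbit (ISCO) of Morris-Thorne wormholes and Kerr black holes. In these spacetimes, no centroid shift or constant redefinition of mass and spin removes the differences. An explicit quadrupole does remove the leading MP term. Finally, OKS orbits can have an oscillatory instability that the effective potential does not detect, in some wormholes for arbitrarily small spin.

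## I. INTRODUCTION

A spinning body couples to curvature and therefore does not follow a geodesic. Mathisson and Papapetrou described such a body by multipole moments about a representative worldline [1,2], and Tulczyjew and Dixon developed this description into its present form [3,4]. Keeping the first two moments gives the Mathisson-Papapetrou-Dixon (MPD) equations

$$
\frac{Dp^\mu}{d\tau}=-\frac12R^\mu{}_{\nu\rho\sigma}u^\nu S^{\rho\sigma},\qquad 
\frac{DS^{\mu\nu}}{d\tau}=p^\mu u^\nu-u^\mu p^\nu . \tag{1}
$$

The worldline, or centroid, is selected by a condition $V_\mu S^{\mu\nu}=0$ with $V$ a unit timelike vector. The TD-SSC takes $V\parallel p$ [3,4], the MP-SSC takes $V=u$ [1,5], and the OKS-SSC takes $DV/d\tau=0$ [6]. The conserved mass $M$ is $\mu=\sqrt{-p\cdot p}$ for TD and OKS, and $m=-p\cdot u$ for MP. We write $s=S/M$, where $S$ is the signed spin magnitude.

Harms et al. [7] compared the three conditions numerically in the Schwarzschild spacetime and found that the OKS ISCO is lost near a dimensionless spin of $0.52$. Timogiannis, Lukes-Gerakopoulos and Apostolatos expanded the orbital frequencies in the spin for Schwarzschild [8] and Kerr [9]. They obtained the ISCO coefficients analytically in the first case and numerically in the second, and found that centroid corrections improve the agreement only to a finite order. Shahzadi et al. [10] reached the same conclusion for TD and MP with a spin-induced quadrupole.

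Benavides-Gallego, Ladino and Larrañaga [11] carried this program to two Morris-Thorne wormholes. At fixed radius, their OKS and MP frequencies leave the TD one at orders $s^2$ and $s^3$, and their OKS ISCO is lost near a dimensionless spin of $0.2$ or $0.15$. They suggested that the differences left after centroid corrections come from neglected multipoles.

These works do not give the size or sign of the invariant difference in a general background. Nor do they prove that a better correction cannot remove it, or identify a multipole that does. We address these questions by comparing $\mathcal F=E-\Omega J$ at fixed orbital frequency $\Omega$, which does not refer to the position of the centroid. We obtain $\mathcal F$ from a function that is exact in $s$, and deduce

$$
\mathcal F_{\rm MP}-\mathcal F_{\rm TD}=\frac{Mz\mathcal B^2}{2}s^4+O(s^5),\qquad
\mathcal F_{\rm OKS}-\mathcal F_{\rm TD}=\frac{Mz\mathcal B^2}{2\nu}s^3+O(s^4). \tag{2}
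$$

Here $z$, $\nu$ and $\mathcal B$ are the redshift, gyroscope precession rate and magnetic tidal field of the geodesic with frequency $\Omega$.

Several ingredients have precedents. The function $E-\Omega J$ is familiar from the first law of binary mechanics [12], and $z,\nu,\mathcal B$ are standard invariants in self-force theory [13]. Hamiltonians for the three SSCs were given in [14]. Our MP function is the length-plus-torsion action of a spinning particle in three dimensions [15], evaluated on a helix. Vines et al. [16] showed, through order $S^2$, that a change of SSC induces a quadrupole. The terms in Eq. (2) lie beyond that order.

Section II describes the backgrounds, and Sec. III reduces the orbit equations. Section IV compares the orbital parameters and studies stability. Section V treats centroid corrections, and Sec. VI concludes. We use $G=c=1$, signature $(-,+,+,+)$ and $R^\mu{}_{\nu\rho\sigma}=\partial_\rho\Gamma^\mu_{\sigma\nu}-\cdots$.

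## II. WORMHOLES AND STATIONARY BACKGROUNDS

As in [8], consider a stationary, axisymmetric metric that is symmetric under equatorial reflection and under $(t,\varphi)\to(-t,-\varphi)$. Its equatorial plane is totally geodesic. In terms of the proper radial distance $l$, the induced metric is

$$
dl^2+h_{AB}(l)\,dx^Adx^B,\qquad x^A=(t,\varphi),
$$

with $h_{AB}$ Lorentzian.

Let $e_1=\partial_l$, and let a prime denote $\nabla_{e_1}$. Choose an orthonormal basis $e_0,e_2$ of the $(t,\varphi)$ plane that is invariant under the two Killing flows and satisfies $e_0'=e_2'=0$. Define $\star e_0=e_2$, $\star e_2=e_0$ and $n(\chi)=\cosh\chi\,e_0+\sinh\chi\,e_2$.

A circular orbit is an integral curve of $k=\partial_t+\Omega\,\partial_\varphi$. For an invariant vector field $X$ in the $(t,\varphi)$ plane, Killing's equation and $[k,e_1]=[k,X]=0$ give

$$
\nabla_ke_1=k',\qquad \nabla_kX=-(k'\cdot X)\,e_1,\qquad X\cdot k''=-R(e_1,X,e_1,k). \tag{3}
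$$

Where $k$ is timelike, write

$$
k=zu,\qquad u=n(\eta),\qquad k'=z(\alpha u+\nu\star u).
$$

Then $\alpha=z'/z$ is the radial acceleration of the orbit, and $\nu=\eta'$ is the rate at which $e_1$ turns relative to a gyroscope. The magnetic tidal field is $\mathcal B=-R(e_1,\star u,e_1,u)$. From Eq. (3),

$$
z^2\nu=\frac{k_\varphi\partial_lk_t-k_t\partial_lk_\varphi}{2\sqrt{-\det h}},\qquad 
\mathcal B=\nu'+2\alpha\nu=\frac{(z^2\nu)'}{z^2}. \tag{4}
$$

Circular geodesics are the zeros of $\alpha$. We call one *regular* if $z''\neq0$ and $\nu>0$. The sign of $\nu$ is a choice of orientation.

For a static metric, $h=\mathrm{diag}(-N^2,R^2)$, put

$$
A=N'/N,\quad C=R'/R,\quad P=N''/N,\quad Q=R''/R,\quad v=\Omega R/N .
$$

Then

$$
z^2\nu=\Omega(NR'-RN'),\qquad \mathcal B=\frac{v(Q-P)}{1-v^2}. \tag{5}
$$

Geodesics have $v^2=A/C$ and $\nu=Cv$.

A Morris-Thorne wormhole [17] has $N=e^{\Phi(r)}$, $R=r$ and $R'^2=1-b(r)$. Reference [11] takes $\Phi=-b_0/r$ and $b=(b_0/r)^\gamma$ with $\gamma=1,2$. We allow any $\gamma>0$, and set $b_0=1$ and $y=1/r$. Then $Q=\gamma y^{\gamma+2}/2$ and $P=yQ-y^3(2-y)(1-y^\gamma)$. The circular geodesics have $v^2=y$ and

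$$
\begin{gathered}
\Omega=e^{-y}y^{3/2},\qquad z=e^{-y}\sqrt{1-y},\qquad J/M=[y(1-y)]^{-1/2},\\
\nu=y^{3/2}\sqrt{1-y^\gamma},\qquad \mathcal B=y^{7/2}\,\Pi,\qquad 
\Pi=\frac\gamma2y^{\gamma-1}+(2-y)\frac{1-y^\gamma}{1-y}.
\end{gathered}\tag{6}
$$

For $0<y<1$ they are all regular and have $\mathcal B>0$.

## III. CIRCULAR EQUATORIAL ORBITS

For a circular orbit with spin normal to the plane, we have

$$
p=\mu\,n(\chi),\qquad V=n(\psi),\qquad S^{\mu\nu}=e_1^\mu\Sigma^\nu-\Sigma^\mu e_1^\nu,\qquad \Sigma=S\star V .
$$

The conserved charge of a Killing field $\xi$ in the $(t,\varphi)$ plane is $\xi\cdot p+\xi'\cdot\Sigma$. Hence

$$
F(l,\chi,\psi;\Omega):=E-\Omega J=-p\cdot k-\Sigma\cdot k' . \tag{7}
$$

Use $t$ as the parameter in Eqs. (1). By Eq. (3) and the discrete symmetries, they reduce to

$$
p\cdot k'+\Sigma\cdot k''=0,\qquad p\wedge k+\Sigma\wedge k'=0 .
$$

Since $\partial_\chi p=\star p$ and $\partial_\psi\Sigma=\star\Sigma$, these equations are exactly

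$$
\partial_lF=0,\qquad(\partial_\chi+\partial_\psi)F=0. \tag{8}
$$

We now show that each SSC completes Eqs. (8) to a critical-point problem. Critical points do not depend on the variables used, so we may pass to $\zeta=\chi-\eta$ and $\delta=\psi-\eta$, in which

$$
F=z\,[\mu\cosh\zeta+S(\alpha\sinh\delta-\nu\cosh\delta)] .
$$

### A. Tulczyjew-Dixon SSC

Here $\psi=\chi$, and Eqs. (8) say that the restriction of $F$ to $\psi=\chi$ is critical. In the domain $1-s\nu>|s\alpha|$, the equation for $\zeta$ has the unique solution $\tanh\zeta=-s\alpha/(1-s\nu)$. Substitution gives $F=Mf_{\rm TD}$, where

$$
f_{\rm TD}=z\sqrt{(1-s\nu)^2-s^2\alpha^2}. \tag{9}
$$

### B. Mathisson-Pirani SSC

Write $p=mV+p_h\star V$, and regard $F$ as a function of $(l,\psi,p_h)$ at fixed $m$. Equations (8) become $\partial_lF=\partial_\psi F=0$. The remaining derivative, $\partial F/\partial p_h=z\sinh\delta$, vanishes exactly when $V=u$.

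The hidden momentum $p_h$ is thus a Lagrange multiplier for the SSC. We find $\delta=0$ and $p_h=-S\alpha$, so $p$ is timelike in the domain $|s\alpha|<1$. Substitution gives $F=Mf_{\rm MP}$, where

$$
f_{\rm MP}=z(1-s\nu). \tag{10}
$$

### C. Ohashi-Kyrian-Semerák SSC

By Eq. (3), $V$ is parallel transported exactly when $k'\cdot V=0$. For $S\ne0$ this is $\partial_\psi F=0$, so $F$ is critical in all of $(l,\chi,\psi)$. In the domain $\nu>|\alpha|$ we obtain $\zeta=0$ and $\tanh\delta=\alpha/\nu$. Substitution gives $F=Mf_{\rm OKS}$, where

$$
f_{\rm OKS}=z\left(1-s\sqrt{\nu^2-\alpha^2}\right). \tag{11}
$$

In all three cases, $\partial_\Omega F=-J$ at fixed $l$, $p$ and $\Sigma$, by Eq. (7). The eliminated variables are stationary and do not contribute to derivatives. This proves the following.

**Result 1.** *In the domains above, the circular orbits of frequency $\Omega$ under the condition $X\in\{\mathrm{TD},\mathrm{MP},\mathrm{OKS}\}$ are the solutions of $\partial_lf_X=0$. Exactly in the spin,*

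$$
J=-M\partial_\Omega f_X,\qquad E=Mf_X+\Omega J,
$$

$$
dE=\Omega\,dJ+(f_X-s\,\partial_sf_X)\,dM+\partial_sf_X\,dS .
$$

The quadratic, quartic and sextic frequency equations of [8,9,11] are therefore the conditions $f_X'=0$ with the radicals cleared. For MP and OKS these conditions are linear in $s$:

$$
\text{MP:}\quad \alpha(1+s\nu)=s\mathcal B,\qquad\qquad 
\text{OKS:}\quad z'=s\left(z\sqrt{\nu^2-\alpha^2}\right)'. \tag{12}
$$

## IV. ORBITAL PARAMETERS USING THE SPIN SUPPLEMENTARY CONDITIONS

### A. Energy and angular momentum

Fix $M$, $s\neq0$ and $\Omega$. Equations (9)–(11) imply

$$
\begin{gathered}
f_{\rm MP}^2-f_{\rm TD}^2=s^2z^2\alpha^2,\qquad 
f_{\rm OKS}-f_{\rm MP}=\frac{sz\alpha^2}{\nu+\sqrt{\nu^2-\alpha^2}},\\
f_{\rm OKS}^2-f_{\rm TD}^2=2sz^2\left(\nu-\sqrt{\nu^2-\alpha^2}\right).
\end{gathered}\tag{13}
$$

The three functions are thus ordered pointwise, and two of them coincide only where $\alpha=0$.

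We make the following hypothesis.

**(H)** On some interval of radii contained in the three domains, each $f_X$ attains its maximum at an interior point $l_X$, or else each attains its minimum at an interior point $l_X$.

Let $\mathcal F_X=Mf_X(l_X)$. If $f_X\le f_Y$, then for maxima

$$
(f_Y-f_X)(l_X)\le\frac{\mathcal F_Y-\mathcal F_X}{M}\le(f_Y-f_X)(l_Y), \tag{14}
$$

and for minima the two bounds are exchanged. Equality $\mathcal F_X=\mathcal F_Y$ therefore forces $\alpha=0$ at one of the two orbits. At a zero of $\alpha$, all three functions have the derivative $-sz\mathcal B$, so $\mathcal B$ must vanish there as well. Conversely, a geodesic with $\mathcal B=0$ solves all three problems for every spin, with the same state $p=Mu$, $V=u$.

Near a regular geodesic and for small $|s|$, the implicit function theorem gives (H) and makes $l_X$ and $\mathcal F_X$ smooth in $(\Omega,s)$. Each equation $f_X'=0$ has the form $\alpha=s\mathcal B+O(s\alpha)$, so

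$$
\alpha(l_X)=s\mathcal B+O(s^2). \tag{15}
$$

By Eqs. (13) and (15), the two bounds in Eq. (14) have the same leading term. We have proved the following.

**Result 2.** *For any spin at which (H) holds,*

$$
\mathcal F_{\rm TD}\le\mathcal F_{\rm MP}\le\mathcal F_{\rm OKS}\quad(s>0),\qquad 
\mathcal F_{\rm OKS}\le\mathcal F_{\rm TD}\le\mathcal F_{\rm MP}\quad(s<0).
$$

*The inequalities are strict unless the interval contains a geodesic of frequency $\Omega$ with $\mathcal B=0$. Near a regular geodesic,*

$$
\mathcal F_X-\mathcal F_{\rm TD}=Ms^nG_n+O(s^{n+1}),\qquad 
G_4=\frac{z\mathcal B^2}{2},\qquad G_3=\frac{z\mathcal B^2}{2\nu}, \tag{16}
$$

*with $n=4$ for MP and $n=3$ for OKS. This expansion may be differentiated in $\Omega$.*

The leading difference in $J(\Omega)$ is thus $-Ms^n\,dG_n/d\Omega$. Away from the ISCO, $E(J)$ is the Legendre transform of $\mathcal F(\Omega)$, so the leading difference in $E$ at fixed $J$ is $Ms^nG_n$.

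For maxima and $|s\nu|<1$, Eqs. (12)–(14) also give a bound with no remainder term,

$$
0\le\mathcal F_{\rm MP}-\mathcal F_{\rm TD}\le\frac{Mzs^4\mathcal B^2}{(1-s\nu)(1+s\nu)^2},
$$

where the right side is evaluated on the MP orbit.

In a static background, Eq. (5) shows that $\mathcal B$ vanishes identically exactly when $NR'-RN'$ is constant. This includes the de Sitter and anti-de Sitter spacetimes. It excludes wormholes with two asymptotically flat ends, because $NR'-RN'$ has opposite signs at the two ends.

### B. Orbital frequency

Differentiating Eqs. (13) at $l_{\rm MP}$ and using Eq. (15), we get

$$
f_{\rm TD}'=-s^3\mathcal Bz''+O(s^4),\qquad f_{\rm OKS}'=s^2\mathcal Bz''/\nu+O(s^3).
$$

Since $f_X''=z''+O(s)$, the orbits of equal frequency are displaced by

$$
l_{\rm TD}-l_{\rm MP}=s^3\mathcal B+O(s^4),\qquad 
l_{\rm TD}-l_{\rm OKS}=s^2\mathcal B/\nu+O(s^3). \tag{17}
$$

At fixed radius, $\Omega_X-\Omega_{\rm TD}$ is, to leading order, the geodesic value of $d\Omega/dl$ times this displacement. For the wormholes (6) with any $\gamma$, the leading terms are

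$$
\frac{\Omega_{\rm MP}-\Omega_{\rm TD}}{\Omega}=-s^3y^{9/2}\left(\tfrac32-y\right)\sqrt{1-y^\gamma}\;\Pi,\qquad
\frac{\Omega_{\rm OKS}-\Omega_{\rm TD}}{\Omega}=-s^2y^3\left(\tfrac32-y\right)\Pi .
$$

For $\gamma=1,2$ these agree with Tables I and II of [11], except that the second-order OKS entry for $\gamma=1$ there needs an overall minus sign. Comparing Eqs. (16) and (17) shows that the first difference at fixed radius is only a displacement of the centroid. The invariant difference appears one order later.

### C. ISCO parameters

Following [9], we locate the ISCO at the turning point of $J$, which by Result 1 is also that of $E$. The condition is $d^2\mathcal F/d\Omega^2=0$. Suppose that the geodesic ISCO is regular and has $d^3z/d\Omega^3\ne0$. The implicit function theorem and Eq. (16) then give

$$
\Omega^{\rm ISCO}_X-\Omega^{\rm ISCO}_{\rm TD}=-s^n\,\frac{d^2G_n/d\Omega^2}{d^3z/d\Omega^3}+O(s^{n+1}), \tag{18}
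$$

where the derivatives are taken along the geodesic family.

For the wormholes, the geodesic ISCO is at $y=1/2$, where $J_{yy}=8M$ and $\Omega_{yy}=-\Omega_y$. The coefficient of $s^n$ in Eq. (18) becomes $(G_{n,yy}+G_{n,y})/8$. Table I evaluates it from Eq. (6).

**Table I.** Leading relative difference from the TD ISCO frequency, with the intermediate quantities at $y=1/2$.

| $\gamma$ | SSC | $G_n/\Omega$ | $(\ln G_n)_y$ | $(\ln G_n)_{yy}$ | $\Delta\Omega/\Omega$ |
|---|---|---|---|---|---|
| 1 | MP | $1/32$ | $11$ | $-61/2$ | $\frac{203}{512}s^4$ |
| 1 | OKS | $1/8$ | $9$ | $-45/2$ | $\frac{135}{128}s^3$ |
| 2 | MP | $121/2048$ | $140/11$ | $-3838/121$ | $\frac{8651}{8192}s^4$ |
| 2 | OKS | $121/(256\sqrt6)$ | $343/33$ | $-25588/1089$ | $\frac{8615}{1536\sqrt6}s^3$ |

Now take a Kerr black hole of unit mass and rotation parameter $|a|<1$, with $a<0$ for retrograde orbits. Let $x=r^{-1/2}$ at the geodesic ISCO. The Appendix shows that

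$$
\begin{aligned}
\frac{\Delta\Omega_{\rm MP}}{\Omega}&=\frac{3x^{12}(1-ax)(217-241ax)}{2(1+ax^3)}\,s^4+O(s^5),\\
\frac{\Delta\Omega_{\rm OKS}}{\Omega}&=\frac{3x^{9}(1-ax)(139-157ax)}{2(1+ax^3)}\,s^3+O(s^4).
\end{aligned}\tag{19}
$$

At $a=0$ these give $\Delta\Omega_{\rm MP}=13888\,s^4/(11943936\sqrt6)$ and $\Delta\Omega_{\rm OKS}=834\,s^3/186624$. Both agree exactly with Table III of [8]. For $a\neq0$, Ref. [9] obtained these coefficients only numerically.

### D. Stability under the OKS-SSC

Under the OKS-SSC, $V$ is an additional degree of freedom, so a minimum of the effective potential need not imply stability. We examine planar perturbations in static backgrounds, with $C>0$ and $v>0$.

Write $u=u_0e_0+\dot l\,e_1+u_2e_2$ and $V=V_0e_0+V_1e_1+V_2e_2$, with the spin tensor dual to $V$ in the equatorial plane. The conserved charges

$$
E/M=Nu_0+sN'V_2,\qquad J/M=Ru_2+sR'V_0
$$

determine $u_0$ and $u_2$ as functions of $(l,V)$. Put $W=\frac12(1-u_0^2+u_2^2)$ and $(V_0,V_2)=\sqrt{1+V_1^2}\,(\cosh\psi,\sinh\psi)$. The radial MPD equation and the parallel transport of $V$ read

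$$
\begin{aligned}
\ddot l&=-Au_0^2+Cu_2^2-sPu_0V_2+sQu_2V_0=-W_l,\\
\dot V_1&=-Au_0V_0+Cu_2V_2=-W_\psi/s,\\
\dot\psi&=-\frac{(Cu_2V_0-Au_0V_2)\,V_1}{1+V_1^2}.
\end{aligned}\tag{20}
$$

On a circular orbit $V_1=0$. Set $w=\tanh\psi$, $\Gamma_v=(1-v^2)^{-1/2}$ and $\Gamma_w=(1-w^2)^{-1/2}$. The conditions $W_\psi=W_l=0$ become

$$
vw=\frac AC,\qquad \hat s:=\frac{s\Gamma_w}{\Gamma_v}=\frac{Cv(w-v)}{Qv-Pw}. \tag{21}
$$

Also $Cu_2V_0-Au_0V_2=Cv\Gamma_v/\Gamma_w=:\nu_w$.

With $\Lambda=Cv+\hat sQ$, we have $\partial_lu_2=-\Gamma_v\Lambda$ and $\partial_lu_0=-\Gamma_vv\Lambda$ on the orbit. Differentiating $W_l$ and $W_\psi$ gives

$$
W_{ll}=\Gamma_v^2K,\qquad W_{l\psi}=s\Gamma_v\Gamma_wL,\qquad W_{\psi\psi}=-s\Gamma_v^2Y/\nu_w,
$$

where

$$
\begin{aligned}
K&=\Lambda^2(1-v^2)+P-Qv^2+2C^2v^2(1-w^2)+\hat s\,[(P'-AP)w-(Q'-CQ)v],\\
L&=P-Qvw+C^2vw(1-vw)+Cw\Lambda(1-v^2),\\
Y&=C^2v^2(1-w^2)-\hat s\,C^3vw^2(1-v^2).
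\end{aligned}\tag{22}
$$

The linearization of Eqs. (20) at fixed $E$ and $J$ is

$$
\delta\ddot l=-W_{ll}\,\delta l-W_{l\psi}\,\delta\psi,\qquad 
\delta\ddot\psi=\frac{\nu_w}{s}\,(W_{l\psi}\,\delta l+W_{\psi\psi}\,\delta\psi).
$$

Modes $e^{-i\omega\tau}$ with $\lambda=\omega^2/\Gamma_v^2$ therefore satisfy

$$
(\lambda-K)(\lambda-Y)+\hat sCvL^2=0. \tag{23}
$$

The effective-potential method of [7,11] eliminates $\psi$ through $W_\psi=0$. The resulting potential has second derivative

$$
W_{ll}-\frac{W_{l\psi}^2}{W_{\psi\psi}}=\frac{\Gamma_v^2\,(KY+\hat sCvL^2)}{Y}.
$$

For $Y>0$, this method tests only the sign of the product of the roots of Eq. (23). It does not test the discriminant

$$
\mathcal D=(K-Y)^2-4\hat sCvL^2 ,
$$

which can be negative when $s>0$. In that case $\omega^2$ is not real and one mode grows while oscillating, as after a Hamiltonian Hopf bifurcation [18]. Table II gives two such orbits.

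**Table II.** Two unstable OKS orbits, in units of $b_0$ or of the black hole mass. Entries after the spin are made dimensionless with powers of $C$. The decimals in those entries are rounded values of the rational numbers given by Eq. (22).

| | Wormhole, $\gamma=1$ | Schwarzschild |
|---|---|---|
| $r,\ v,\ w$ | $3/2,\ 3/4,\ 8/9$ | $9/2,\ 14/25,\ 5/7$ |
| $C^2$ | $4/27$ | $20/729$ |
| $s$ | $0.198$ | $0.554$ |
| $P,\ Q$ | $-2/9,\ 1$ | $-4/5,\ 2/5$ |
| $P',\ Q'$ | $-20/9,\ -3$ | $12/5,\ -6/5$ |
| $\hat s,\ \Lambda$ | $135/1228,\ 264/307$ | $63/580,\ 35/58$ |
| $K$ | $-0.09796$ | $-0.05993$ |
| $L$ | $-0.33225$ | $-0.42414$ |
| $Y$ | $0.08955$ | $0.13230$ |
| $KY+\hat sCvL^2$ | $0.00033$ | $0.00301$ |
| $\mathcal D$ | $-0.00125$ | $-0.00682$ |

Both orbits lie on the branch that starts at the geodesic of the same radius. To see this, put $v_0^2=A/C$ and write Eq. (21) as

$$
s=\frac{C\,(v_0^2-v^2)\sqrt{v^2-v_0^4}}{\sqrt{1-v^2}\,(Qv^2-Pv_0^2)} .
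$$

Between the tabulated $v$ and $v_0$, the derivative $d\ln s/d(v^2)$ contains $-1/(v_0^2-v^2)\le-9.6$, while its positive terms total less than $6$. Hence $s$ is monotone in $v$ there.

The instability does not require a large spin. At $s=0$ we have $\Gamma_v^2K=\kappa^2$, the squared radial epicyclic frequency, and $\Gamma_v^2Y=\nu^2$. Moreover,

$$
L=K-Y=(1-b)\left(\Phi_{rr}+\frac2r\Phi_r-\Phi_r^2\right)\qquad(s=0). \tag{24}
$$

Suppose that this function has a simple zero $r_*$ at a timelike circular geodesic with $\nu>0$. Suppose also that $\Theta=\partial_s(K-Y-L)|_{s=0}$, taken at fixed radius, is nonzero at $r_*$.

For each small $s>0$, the implicit function theorem gives a radius $r_*+O(s)$ at which $K=Y>0$. There $L=-s\Theta+O(s^2)\ne0$. Hence $\mathcal D<0$, the effective potential has a strict minimum, and $\mathrm{Im}\,\omega$ is of order $s^{3/2}$. The two inequalities persist on an interval of radii. The TD orbits at those radii are stable in the plane, since their only planar mode has $\omega^2=\kappa^2+O(s)>0$.

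These assumptions can be met. For $\Phi=-(r^2+1)^{-1/2}$, Eq. (24) has a simple zero at $r_*^2=(9+\sqrt{117})/2$, whatever $b$ is. The derivative $b_{rr}$ enters Eqs. (22) only through $P'w-Q'v$, with a nonzero coefficient at $s=0$. For given $b(r_*)$ and $b_r(r_*)$, it follows that $\Theta\ne0$ for all but one value of $b_{rr}(r_*)$.

**Result 3.** *Planar stability of OKS circular orbits in a static background is governed by Eq. (23), exactly in the spin. There are orbits at strict minima of the effective potential that are linearly unstable, both in the $\gamma=1$ wormhole and in the Schwarzschild spacetime. Near a simple resonance $\kappa=\nu$ with $\Theta\neq0$, such orbits exist for every sufficiently small $s>0$.*

The spins in Table II are close to the values $0.2$ and $0.52$ at which the OKS ISCO is lost in [11] and [7]. Near those values, the effective potential is therefore not a reliable test of stability.

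## V. CENTROID CORRECTIONS

### A. Corrections to the position of the centroid

To leading order, the radial correction used in [8,9,11] is

$$
\delta l=\frac{p_\mu S^{\mu\nu}e_{1\nu}}{\mu^2}=\frac S\mu\sinh(\psi-\chi).
$$

By Sec. III, this is $S^2\alpha/\mu^2$ for MP and $s\alpha/\sqrt{\nu^2-\alpha^2}$ for OKS. Equation (15) turns these into $s^3\mathcal B$ and $s^2\mathcal B/\nu$, which are the displacements (17). The radial correction therefore improves the comparison at fixed radius by at least one order, in every background.

However, $\Omega$, $E$ and $J$ belong to the body and not to its centroid. A shift of the centroid alone, carried to any order, cannot affect Eq. (16).

### B. Corrections to the mass and spin

We may also assign the TD body different parameters $(\tilde M,\tilde S)$. Matching $E$ and $J$ at a given $\Omega$ is the same as matching $\mathcal F$ and $\partial_\Omega\mathcal F$. In terms of geodesic quantities,

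$$
\mathcal F_{\rm TD}=z(\tilde M-\nu\tilde S)+O(\tilde S^2).
$$

At $\tilde S=0$, the Jacobian of $(\mathcal F_{\rm TD},\partial_\Omega\mathcal F_{\rm TD})$ with respect to $(\tilde M,\tilde S)$ is $-z^2\,d\nu/d\Omega$. Where it is nonzero, the matching conditions have a unique solution near $(M,0)$ for small $s$.

Regard $g_n=G_n/z$ as a function of $\nu$ along the geodesic family. Equation (16) and its $\Omega$ derivative give

$$
\tilde M-M=Ms^n\left(g_n-\nu\frac{dg_n}{d\nu}\right)+O(s^{n+1}),\qquad 
\tilde S-S=-Ms^n\frac{dg_n}{d\nu}+O(s^{n+1}). \tag{25}
$$

These parameters are independent of the orbit, at order $s^n$, exactly when $g_n=c_0+c_1\nu$ with constant $c_0,c_1$.

For the wormholes (6) and for Kerr, $g_n$ and $\nu$ are analytic in $r$, so such a relation on an interval would extend to $r\to\infty$. There $\nu\to0$ and $g_n/\nu\to0$, which forces $c_0=c_1=0$. This contradicts $\mathcal B\not\equiv0$.

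**Result 4.** *Near a regular geodesic with $d\nu/d\Omega\neq0$, each MP or OKS orbit of small spin has the same $(\Omega,E,J)$ as a unique nearby TD orbit, whose mass and spin obey Eq. (25). For the wormholes (6) and for Kerr, no single TD pole-dipole body with parameters tending to $(M,0)$ as $s\to0$ reproduces an interval of MP orbits through order $s^4$, or of OKS orbits through order $s^3$.*

### C. Quadrupole correction

It remains to identify the missing multipole. We use the quadrupolar TD model of [16], Eqs. (2.1), (2.2) and (2.8). In it, $p=\mathcal M n$, where $n$ is a unit vector and $\mathcal M$ is a scalar function of $n$, the spin tensor and the curvature. With parameter $t$, the right sides of Eqs. (1) acquire the terms

$$
-\frac16\nabla^\mu R_{\alpha\beta\gamma\delta}\,J^{\alpha\beta\gamma\delta},\qquad 
\frac43R^{[\mu}{}_{\beta\gamma\delta}\,J^{\nu]\beta\gamma\delta},
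$$

where $J^{\alpha\beta\gamma\delta}=-6(n\cdot k)\,\partial\mathcal M/\partial R_{\alpha\beta\gamma\delta}$. Choose

$$
\mathcal M=M+\frac{d_\mu d^\mu}{2M^3},\qquad d^\mu=\frac12S^{\mu\nu}R_{\nu\rho\kappa\lambda}\,n^\rho S^{\kappa\lambda}. \tag{26}
$$

On a circular configuration, $\mathcal M=M(1+s^4\mathcal B_n^2/2)$, where $\mathcal B_n$ is $\mathcal B$ with $u$ replaced by $n$.

The discrete symmetries leave only a radial force and an $e_0\wedge e_2$ torque. Since the frame is parallel along $e_1$, the force is $(n\cdot k)\,\partial_l\mathcal M$. Since $\mathcal M$ is Lorentz invariant, boosting the curvature is opposite to boosting $n$ and the spin, so the torque is $(n\cdot k)\,\partial_\chi\mathcal M$.

These are precisely the terms generated in Eqs. (8) by replacing $\mu$ with $\mathcal M(l,\chi)$ in Eq. (7). The orbits are therefore still critical points of $F$. Their critical value increases by $Mzs^4\mathcal B^2/2+O(s^5)$, which is the MP term in Eq. (16).

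**Result 5.** *Near any regular geodesic, a TD body with the quadrupole defined by Eq. (26) reproduces $E(\Omega)$ and $J(\Omega)$ of the MP pole-dipole body through order $s^4$. Under the assumptions of Eq. (18), it also reproduces the ISCO frequency through that order.*

## VI. CONCLUSION

The circular orbits of the three SSCs follow from the three functions (9)–(11), exactly in the spin and in every background of Sec. II. The magnetic tidal field controls their differences. Where it vanishes on a geodesic, that geodesic solves all three problems. Elsewhere the invariants are strictly ordered under (H), and they split at order $s^3$ for OKS and $s^4$ for MP. This explains the pattern found in [8,9,11] and gives the leading ISCO differences in closed form.

Those works attributed the residual differences to neglected multipoles. Result 4 proves that centroid corrections cannot remove them in the wormholes or in Kerr, and Result 5 exhibits the responsible quadrupole for MP. Result 3 shows that the SSCs can also disagree about stability, even for arbitrarily small spin.

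The analysis is limited to circular equatorial orbits, and the stability results to planar perturbations in static backgrounds. We have not computed the exact spin at which the oscillatory instability first overtakes the turning point. Nor have we constructed a local multipole model for the OKS term, whose factor $1/\nu$ distinguishes it from the MP term.

## APPENDIX: ISCO DIFFERENCES IN THE KERR SPACETIME

Let $q=1-a\Omega$ and $\Delta=r^2-2r+a^2$. On the equator, $\partial_l=(\sqrt\Delta/r)\,\partial_r$ and $-\det h=\Delta$, while

$$
k_t=-1+\frac{2q}{r},\qquad k_\varphi=\Omega(r^2+a^2)-\frac{2aq}{r}.
$$

Using Eq. (4), we obtain

$$
z^2=1-\frac{2q^2}{r}-\Omega^2(r^2+a^2),\qquad z^2\nu=\Omega-\frac{3q\Omega}{r}+\frac{aq^2}{r^3}.
$$

Put $x=r^{-1/2}$, $c=x(1-ax)$, $D=1-3x^2+2ax^3$ and $U=D/c^2$. On geodesics,

$$
\nu=\frac\Omega q=x^3,\qquad \frac zq=\sqrt D,\qquad \mathcal B=\frac{3x^6c\sqrt{D+c^2}}{D}.
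$$

The functions $H_n=G_n/q$ are therefore

$$
H_4=\frac92\,x^{12}c\,(U+1)\,U^{-3/2},\qquad H_3=H_4/x^3 .
$$

For any function $H$, we have $d^2[qH(\nu)]/d\Omega^2=H_{\nu\nu}/q^3$. Equation (18) is thus equivalent to

$$
\frac{\Delta\Omega}{\Omega}=-\frac{q\,s^n}{\nu}\,\frac{H_{n,\nu\nu}}{(\sqrt D)_{\nu\nu\nu}} . \tag{A1}
$$

The derivatives of $D$ are $D_\nu=-2c/x^2$, $D_{\nu\nu}=2/(3x^4)$ and $D_{\nu\nu\nu}=-8/(9x^7)$. The ISCO condition $(\sqrt D)_{\nu\nu}=0$ is then $U=3$. At that point

$$
(\sqrt D)_{\nu\nu\nu}=-\frac{4}{9\sqrt3\,x^7c},\qquad H_4=2\sqrt3\,x^{12}c .
$$

Let $\vartheta=x\,d/dx$ and $\rho=x/c$. Then

$$
\vartheta\ln c=2-\rho,\qquad \vartheta\rho=\rho(\rho-1),\qquad \vartheta U=-6\rho-2U(2-\rho).
$$

At $U=3$ these give $\vartheta U=-12$ and $\vartheta^2U=24(2-\rho)$, so

$$
\vartheta\ln H_4=17-\rho,\qquad \vartheta\ln H_3=14-\rho,\qquad \vartheta^2\ln H_n=3+7\rho-\rho^2 .
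$$

Finally, $9\nu^2\partial_\nu^2=\vartheta^2-3\vartheta$ yields

$$
9\nu^2H_{4,\nu\nu}=(241-24\rho)H_4,\qquad 9\nu^2H_{3,\nu\nu}=(157-18\rho)H_3 .
$$

Substitution in Eq. (A1), with $\rho=1/(1-ax)$ and $q=1/(1+ax^3)$, gives Eq. (19).
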